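\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[subsection]{Definition}
\newtheorem{rmk}[subsection]{Remark}
\newtheorem{const}[subsection]{Construction}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
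\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\id}{\mathrm{id}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\An}{\mathrm{An}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\lSm}{\mathrm{lSm}}
\newcommand{\FSm}{\mathrm{FSm}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\FSH}{\mathrm{FSH}}
\newcommand{\RigSH}{\mathrm{RigSH}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\MZ}{\mathrm{M}\Z}
\newcommand{\PrL}{\mathrm{Pr}^{\mathrm{L}}}
\newcommand{\unit}{\mathbf{1}}

\begin{document}
\title{Log motives, rigid analytic motives, and wild inertia}
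\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a complete discretely valued field of any characteristic, and let $p$ be the exponential characteristic of its residue field. We embed motives over the standard log point fully faithfully into rigid analytic motives over $K$, with the Nisnevich topology and sphere coefficients. The right adjoint computes Park's log motivic nearby cycles. The embedding is an equivalence exactly when $p=1$. After inverting $p$, we identify rigid analytic motives with log motives carrying an action of the wild inertia group.
\end{abstract}
\maketitle

\section{Introduction}

We fix a complete discretely valued field $K$ with valuation ring $\cO_K$, uniformizer $\pi$, and residue field $k$. Let $p$ be the exponential characteristic of $k$. The characteristic of $K$ is arbitrary, and $k$ may be imperfect. We write $S:=\Spec(\cO_K^\dagger)$ for the trait with its standard log structure, $k^\dagger$ for its closed point, and $Y_k:=Y\times_S k^\dagger$ for a log scheme $Y$ over $S$. In \cite{Par}, Park introduced the log motivic nearby cycles functor
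\[
\Psi^{\log}:=i^*j_*\colon \SH(K)\to \SH(k^\dagger),
\]
where $i$ and $j$ are the inclusions of the closed and generic points of $S$.

\medskip

We are concerned with two of his results. The first \cite[Theorems 1.1, 1.2]{Par} is the formula
\begin{equation}
\label{eq:park}
\Psi^{\log}(M_K(X))\simeq M_{k^\dagger}(Y_k)
\end{equation}
for a proper smooth $K$-scheme $X$ with a proper log smooth model $Y$, under an absolute purity hypothesis in mixed characteristic. Such a model often does not exist when $p>1$. The second \cite[Theorem 1.6]{Par} is an equivalence
\[
\SH(k^\dagger)\simeq \RigSH(k(\!(x)\!))
\]
for $k$ of characteristic $0$. The case $p>1$ was left open in \cite[Remarks 6.11, 7.2]{Par}.

\medskip

We compare the two categories in every characteristic. This also gives versions of \eqref{eq:park} that do not require properness or a log smooth model. For $Y$ log smooth over $S$, let $Y^\rig$ be the part of the rigid generic fiber of the $\pi$-adic completion of $Y$ where the log structure is trivial. Let $\An^*\colon \SH(K)\to\RigSH(K)$ be the analytification functor.

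\begin{thm}[See Theorems \ref{xi.3}, \ref{near.2}, and \ref{ff.4}]
\label{intro.1}
There is a colimit preserving symmetric monoidal functor
\[
\xi\colon \SH(k^\dagger)\to \RigSH(K)
\]
that sends $M_{k^\dagger}(Y_k)$ to $M_K(Y^\rig)$ for every $Y\in\lSm/S$ and has the following properties.
\begin{enumerate}
\item[\textup{(1)}] $\xi$ is fully faithful.
\item[\textup{(2)}] Its right adjoint $\chi$ satisfies $\Psi^{\log}\simeq \chi\An^*$.
\end{enumerate}
In particular, $\chi M_K(Y^\rig)\simeq M_{k^\dagger}(Y_k)$ for every $Y\in \lSm/S$.
\end{thm}

No prime is inverted here, and $Y$ need not be proper or vertical. If $Y$ is proper, then $Y^\rig=(Y-\partial Y)^\an$, and the last formula becomes \eqref{eq:park}.

\medskip

Wild ramification obstructs essential surjectivity, and after inverting $p$ it is the only obstruction. Let $G$ be the absolute Galois group of $K$, and let $\Pi\subset G$ be the wild inertia group. Choose a complement $H$ of $\Pi$ in $G$. The conjugation action of $H\simeq G/\Pi$ turns $\Pi$ into a pro-system $\Pi^\dagger$ of finite Kummer \'etale group schemes over $k^\dagger$. Let $\Rep(\Pi^\dagger)$ be the $\infty$-category of objects of $\SH(k^\dagger)[1/p]$ with a smooth action of $\Pi^\dagger$, as in Definition \ref{wild.4}.

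\begin{thm}[See Theorem \ref{wild.5}]
\label{intro.2}
There is an equivalence of symmetric monoidal $\infty$-categories
\[
\Rep(\Pi^\dagger)\simeq \RigSH(K)[1/p].
\]
It identifies $\xi$ with the trivial action functor, and hence $\chi$ with the functor of invariants.
\end{thm}

For $p=1$, the group $\Pi$ is trivial and this is Park's second result. We also determine for which algebraic extensions of $K$ the two theories agree after inverting $p$. For such an extension $L$, let $\SH(k_L^\dagger)$ be the colimit of $\SH(k_{L'}^\dagger)$ over the finite subextensions $L'$.

\begin{thm}[See Theorem \ref{wild.7}]
\label{intro.3}
For every algebraic extension $L/K$, the functor $\xi_L\colon \SH(k_L^\dagger)\to \RigSH(\wh{L})$ is fully faithful. It becomes an equivalence after inverting $p$ if and only if the wild inertia group of $L$ is trivial. In particular, $\xi$ is an equivalence if and only if $p=1$. For the fixed field $K^w$ of $H$, we have
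\[
\SH(k^\dagger)[1/p]\simeq \RigSH(\wh{K^w})[1/p].
\]
\end{thm}

The next result substitutes for a log smooth model when none exists. We call a finite extension of $K$ \emph{purely wild} if its ramification index is a power of $p$ and its residue extension is purely inseparable.

\begin{thm}[See Theorem \ref{wild.6}]
\label{intro.4}
Let $X$ be any smooth separated $K$-scheme of finite type, and invert $p$. There is a finite separable purely wild extension $L/K$ such that
\[
M_L(X_L^\an)\simeq \xi_L\Psi_L^{\log}(M_L(X_L)).
\]
Moreover, $\Psi^{\log}(M_K(X))$ is compact, and it is a direct summand of $\Psi_L^{\log}(M_L(X_L))$ under the equivalence $\SH(k^\dagger)[1/p]\simeq\SH(k_L^\dagger)[1/p]$.
\end{thm}

The closest earlier work is as follows. Park's equivalence rests on Ayoub's description of $\RigSH(k(\!(x)\!))$ in characteristic $0$ \cite[Scholie 1.3.26]{Ayo}. Ayoub, Gallauer, and Vezzani \cite[Theorem 3.3.3(1)]{AGV} described the subcategory generated by motives of good reduction in any characteristic, and we use their projection formula. Their description of all rigid analytic motives and their formula for $\chi\An^*$ \cite[Theorems 3.7.21, 3.8.1]{AGV} require \'etale descent. See also Scholze \cite{Sch} for an arc-local theory. Binda, Kato, and Vezzani \cite{BKV} constructed a generic fiber functor on semistable log motives. With the \'etale topology, rational coefficients, and an algebraically closed field, equivalences between log and rigid analytic motives follow from the work of Binda, Gallauer, and Vezzani \cite{BGV}, see \cite[Remark 7.2]{Par} and \cite[Remark 4.15]{BV}.

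\medskip

In mixed characteristic, Theorem \ref{intro.1}(1) needs absolute purity of the sphere spectrum over a DVR. Lemma \ref{ff.2} deduces this formally from the literature, including the recent preprints of Bachmann--Hopkins \cite{BH} and R\"ondigs \cite{Ron}. We claim no credit for it, and these preprints are used nowhere else. One question remains open: we do not know whether $\xi_L$ is essentially surjective without inverting $p$ when $p>1$ and $L$ is algebraically closed. See Remark \ref{wild.8}.

\subsection*{Notation and conventions}
Log schemes are fs, separated, noetherian, and finite dimensional, with Zariski log structures. Their fiber products are taken in fs log schemes. A morphism is proper if its underlying morphism of schemes is. The \emph{rank} of $Y$ at $y$ is the rank of $\ol{\cM}_{Y,y}^{\gp}$. Rigid analytic spaces are regarded as adic spaces.

\medskip
\begin{tabular}{l|l}
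$\ul{Y}$ & the underlying scheme of $Y$\\
$\epsilon\colon Y\to\ul{Y}$ & the proper morphism forgetting the log structure\\
$\lSm/T$ & the category of log smooth log schemes over $T$\\
$Y-\partial Y$ & the locus where the log structure is trivial\\
$Y-\partial_TY$ & the locus where $Y$ is vertical over $T$\\
$\wh{X}$, $\wh{X}_\eta$ & the $\pi$-adic completion of $X$ and its generic fiber\\
$i$, $j$ & the inclusions of a special fiber and a generic fiber
\end{tabular}

\section{Log motives and rigid analytic motives}

This section collects the foundational results that we use.

\medskip

The $\infty$-category $\SH(T)$ of \cite[Definition 2.5.5]{logA1} is obtained from presheaves of spectra on $\lSm/T$ as follows. One imposes strict Nisnevich excision, inverts dividing covers, the projections $Y\times\A^1\to Y$, and the open immersions $Y-\partial_TY\to Y$, and then $\otimes$-inverts the pointed $\G_m$. For a scheme, this gives the category of Morel and Voevodsky. The motives $M_T(Y)$ are compact.

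We use $\SH(T)$ only when $T$ has rank at most $1$ everywhere. In this range, \cite[Theorems 1.2.1, 1.3.1]{logsix} provide the following.
\begin{enumerate}
\item[(L1)] For log smooth $f$, the functor $f^*$ has a left adjoint $f_\sharp$ satisfying base change and the projection formula.
\item[(L2)] Localization holds for strict closed immersions. In particular, strict nil-immersions induce equivalences.
\item[(L3)] For proper $f$, the functor $f_*$ satisfies base change and the projection formula.
\end{enumerate}

We write $\RigSH(X)$ for the Nisnevich version of \cite[Definition 2.1.15]{AGV} with sphere coefficients. All references in the following list are to \cite{AGV}.
\begin{enumerate}
\item[(R1)] The twists of the motives of smooth affinoids are compact generators of $\RigSH(K)$ (Proposition 2.4.22).
\item[(R2)] $\RigSH$ has a six-functor formalism. If $f$ is smooth and $\Omega_f^1$ is free of rank $d$, then $f_\sharp\simeq f_!(d)[2d]$ (\S 4). Analytification commutes with pullbacks and with proper pushforwards (Proposition 2.2.27).
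\item[(R3)] For a formal scheme $\cX$, the special fiber functor identifies the category $\FSH(\cX)$ of formal motives with $\SH(\cX_\sigma)$ (Theorem 3.1.10). The generic fiber functor therefore induces a functor $\xi_\cX\colon \SH(\cX_\sigma)\to\RigSH(\cX_\eta)$. For its right adjoint $\chi_\cX$, the morphism $\cG\otimes\chi_\cX\cE\to\chi_\cX(\xi_\cX\cG\otimes\cE)$ is always an isomorphism (Theorem 3.6.1).
\item[(R4)] For an algebraic extension $L/K$, we have $\RigSH(\wh{L})\simeq\colim\RigSH(L')$ in $\PrL$, where $L'$ runs over the finite subextensions (Theorem 2.5.1).
\end{enumerate}

Finally, a universal homeomorphism between schemes of characteristic $p>1$ induces an equivalence on $\SH[1/p]$, by Elmanto and Khan \cite[Theorem 2.1.1]{EK}.

\section{Generators of motives over the standard log point}

The goal of this section is Proposition \ref{gen.5}, which lets us test morphisms in $\SH(k^\dagger)$ in motivic categories of ordinary schemes. Monoids are written multiplicatively when they act as functions.

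\begin{df}
\label{gen.1}
For $n\geq 1$, we set
\[
Q_n:=\Spec(\cO_K[u^{\pm1},t]/(ut^n-\pi))
\]
with the log structure generated by $t$, and we let $q_n\colon Q_n\to S$ be the structure morphism. A \emph{base} is a finite disjoint union of log schemes of the form $Q_n$ or $\Spec(\cO_L^\dagger)$ with $L/K$ finite. A connected base has a chart $\N$. We denote its generator by $t$. In both cases, $\pi$ is a unit times a power of $t$.
\end{df}

\begin{const}
\label{gen.2}
Let $T$ be a connected base, let $P$ be an fs monoid with $P^\gp$ torsion free, and let $\theta\in P$. For a smooth scheme $W$ over $\ul{T}[u^{\pm1}]$, let
\[
W(P,\theta)\subset W\times\A_P
\]
be the strict closed subscheme defined by $u\theta=t$. It maps to $T$ by $t\mapsto u\theta$. We write $Z(P,\theta)$ for the case $W=\ul{T}[u^{\pm1}]$. For example, $Q_n=Z(\N,t^n)$ over $T=S$.

The morphism $Z(P,\theta)\to T\times\A_P$ is a base change of $\A_{P\oplus\Z}\to\A_{\N\oplus P}$, where the generator of $\N$ goes to $u\theta$. This map of monoids is bijective on groups, so $Z(P,\theta)\to T\times\A_P$ is log \'etale. Since $W(P,\theta)$ is strict smooth over $Z(P,\theta)$, it lies in $\lSm/T$.

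If $P$ is sharp and $\theta$ is not the identity, then the nontrivial elements of $P$ cut out the \emph{closed stratum} $W_0\subset W(P,\theta)$. It is isomorphic to the subscheme $t=0$ of $W$.
\end{const}

For a functor $M$ to a stable $\infty$-category and a closed subset $Y_0\subset Y$, we set $M(Y,Y_0):=\cofib(M(Y-Y_0)\to M(Y))$.

\begin{lem}
\label{gen.3}
Let $T$ be a connected base, and let $M$ be a functor from $\lSm/T$ to a stable $\infty$-category satisfying strict Nisnevich excision. Let $Y\in\lSm/T$, and let $Y_0\subset Y_k$ be a closed subset. Assume that near each $y\in Y_0$, the set $Y_0$ is the locus where $Y$ has the same rank as at $y$. Then $M(Y,Y_0)$ lies in the thick subcategory generated by the objects $M(W(P,\theta),W_0)$, where $P=\ol{\cM}_{Y,y}$ for some $y\in Y_0$ and $\theta$ is the image of $t$.
\end{lem}
\begin{proof}
By Mayer--Vietoris, it is enough to prove the claim for all sufficiently small open subsets near a given $y\in Y_0$. After shrinking $Y$, we have a chart $c\colon P\to\cM_Y$ that is neat at $y$ \cite[Proposition II.2.3.7]{Ogu}, the nontrivial elements of $P$ cut out $Y_0$, and $t=v\,c(\theta)$ for a unit $v$.

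Let $D$ be the torus with character group $P^\gp$, and write $z^a$ for the character $a$. We set $Z:=Z(P,\theta)$ and define a strict $T$-morphism
\[
g\colon Y\times D\to Z,\qquad a\mapsto c(a)z^a\ \ (a\in P),\qquad u\mapsto v(z^{\theta})^{-1}.
\]
The preimage of the closed stratum $Z_0$ is $Y_0\times D$. The composite $Y\times D\to Z\to T\times\A_P$ also factors through $Y\times\A_P$. The morphism $Y\times D\to Y\times\A_P$ is a base change of
\[
\A_P\times D\to\A_P\times\A_P,\qquad (x,\delta)\mapsto(x,\delta x),
\]
which is log \'etale. Hence $Y\times D$ is log smooth over $T\times\A_P$. As $Z$ is log \'etale over $T\times\A_P$, the morphism $g$ is log smooth, and so strict smooth.

Choose an open neighborhood $V$ of $(y,1)$ that is strict \'etale over $\A^d\times Z$. Its closed stratum $V_0$ is \'etale over $\A^d\times Z_0$. \'Etale morphisms lift locally along closed immersions. So after shrinking $V$, we have $V_0\simeq W_0$ for some $W$ \'etale over $\A^d\times\ul{T}[u^{\pm1}]$. Now $V$ and $W(P,\theta)$ are strict \'etale over $\A^d\times Z$ and agree over $\A^d\times Z_0$. Removing the off-diagonal part of $V_0\times_{\A^d\times Z_0} W_0$ from their fiber product gives a common Nisnevich neighborhood of $V_0$. Therefore
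\[
M(V,V_0)\simeq M(W(P,\theta),W_0).
\]
The same holds for every open subset of $V$, with $W$ replaced by an open subset. Finally, let $U\subset Y$ be an open subset with $U\times\{1\}\subset V$. The unit section and the projection make the pair $(U,U\cap Y_0)$ a retract of the pair given by $V\cap(U\times D)$.
\end{proof}

The next lemma is a variant of \cite[Proposition 2.4.2]{logshriek}.

\begin{lem}
\label{gen.4}
Let $T=S$, $P=\N^r$ with $r\geq2$, and $\theta=x_1^{a_1}\cdots x_r^{a_r}$ with all $a_s\geq1$. For each $s$, the open immersion $\{x_s\neq0\}\subset W(P,\theta)$ induces an isomorphism in $\SH(S)$.
\end{lem}
\begin{proof}
By symmetry, we take $s=2$. For a strictly convex rational cone $\tau\subset\R^r$ on which $\theta$ is nonnegative, we set $Y_\tau:=W(\tau^\vee\cap\Z^r,\theta)$. Its vertical locus is the union of the $Y_{\tau_0}$ over the faces $\tau_0$ having no ray in $\ker\theta$. The vector $w:=a_1e_2-a_2e_1$ lies in $\ker\theta$. Consider
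\[
\sigma:=\langle e_1,e_2,e_3,\dots,e_r\rangle,\quad
\tau:=\langle e_1,w,e_3,\dots,e_r\rangle,\quad
\tau':=\langle e_2,w,e_3,\dots,e_r\rangle.
\]
The cones $\sigma$ and $\tau'$ subdivide $\tau$, so $Y_\sigma\cup Y_{\tau'}\to Y_\tau$ is a dividing cover. The vertical locus of $Y_{\tau'}$ is $Y_\sigma\cap Y_{\tau'}$. By Mayer--Vietoris, $M_S(Y_\sigma)\to M_S(Y_\tau)$ is an isomorphism. The vertical locus of $Y_\tau$ is the open subset $\{x_2\neq0\}$ of $Y_\sigma=W(P,\theta)$, and the claim follows by two out of three.
\end{proof}

In characteristic $0$, the following has counterparts in \cite[Lemma 1.3.33]{Ayo} and \cite[\S 6]{Par}.

\begin{prop}
\label{gen.5}
\leavevmode
\begin{enumerate}
\item[\textup{(1)}] $\SH(k^\dagger)$ is generated under colimits by the shifts and twists of the motives $M_{k^\dagger}(Y_k)$ with $Y$ strict smooth over some $Q_l$.
\item[\textup{(2)}] $M_S(Q_n)\to\unit$ has a section. Hence $q_n^*$ is conservative on $\SH(k^\dagger)$.
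\item[\textup{(3)}] If $l\mid n$, then $Q_l\times_SQ_n\simeq\G_m\times Q_n$ over $Q_n$.
\item[\textup{(4)}] For each $l$, the functors $\epsilon_*q_n^*\colon\SH(k^\dagger)\to\SH(\ul{Q_{n,k}})$ with $l\mid n$ form a conservative family.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $\cC$ be the subcategory generated by these objects. By (L2), it is enough to show $M(Y):=M_{k^\dagger}(Y_k)\in\cC$ for all $Y\in\lSm/S$. By Mayer--Vietoris, we may assume that $Y$ has a chart. Toric resolution gives a dividing cover on which all stalks of $\ol{\cM}$ are free. Passing to its vertical locus, we may assume that $Y$ is vertical with free stalks.

We argue by induction on the maximal rank $r$ of such a $Y$. If $r=0$, then $Y_k$ is empty. Otherwise, let $Y_0\subset Y_k$ be the locus of rank $r$. Then $M(Y-Y_0)\in\cC$. By Lemma \ref{gen.3}, we are left with $M(W(P,\theta),W_0)$ for $P=\N^r$ and $\theta$ having positive exponents. The complement of $W_0$ is vertical with free stalks and has rank less than $r$, so its motive lies in $\cC$. For $r=1$, the motive of $W(P,\theta)$ is one of the generators. For $r\geq2$, it lies in $\cC$ by Lemma \ref{gen.4} and induction.

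(2) Consider $Z(\N^2,x_1x_2^n)$. The open subset $\{x_2\neq0\}$ is $\G_m^2\times S$, which has an $S$-point. The open subset $\{x_1\neq0\}$ maps to $Q_n$ by $(ux_1,x_2)$. Lemma \ref{gen.4} identifies their motives over $\unit$, which gives the section. Conservativity follows from $q_{n\sharp}q_n^*\simeq M(Q_n)\otimes(-)$.

(3) Let $(u,t)$ and $(u',t')$ be the coordinates of $Q_l$ and $Q_n$. Saturating the relation $ut^l=u't'^n$ adjoins the unit $z:=t/t'^{n/l}$. Then $t=zt'^{n/l}$ and $u=u'z^{-l}$, and there is no other relation.

(4) Suppose that these functors kill $\cG$. Let $Y$ be strict smooth over $Q_{l'}$, and set $n:=ll'$. By (3), $Y\times_SQ_n$ is strict smooth over $Q_n$, so all morphisms from the shifts and twists of its motive to $\cG$ vanish. By (2), $M(Y)$ is a retract of this motive. Hence $\cG\simeq0$ by (1).
\end{proof}

\section{From motives over the standard log point to rigid analytic motives}

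For a log scheme $Y$ of finite type over $S$, we set
\[
Y^\rig:=\wh{\ul{Y}}_\eta\cap(Y-\partial Y)^\an\subset \ul{Y}_K^\an.
\]
This construction preserves fiber products. Indeed, $Y\mapsto Y-\partial Y$ does, and a fiber product of fs log schemes is finite over the fiber product of the underlying schemes. If $T$ is a base and $Y\in\lSm/T$, then $Y^\rig$ is smooth over $T^\rig$. The main point of this section is that the motive of $Y^\rig$ only depends on the vertical locus of $Y$.

Let $\Delta\subset\R^n$ be a rational polyhedron, given by finitely many inequalities $\langle a,x\rangle\geq c$ with $a\in\Z^n$ and $c\in\Z$. Let $U_\Delta\subset(\G_m^n)^\an$ be the open subspace defined by the corresponding conditions $|z^a|\leq|\pi|^c$. By Farkas' lemma, it depends only on $\Delta$. The case $n=1$ of the next lemma is due to Ayoub \cite[\S 1.3]{Ayo}.

\begin{lem}
\label{xi.1}
If $\Delta$ is nonempty, then $M_K(U_\Delta)\to M_K((\G_m^n)^\an)$ is an isomorphism.
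\end{lem}
\begin{proof}
Let $\Delta'\subset\R^{n-1}$ be the projection of $\Delta$. By induction, it is enough to treat the inclusion $U_\Delta\subset U_{\Delta'}\times\G_m^\an$. Let
\[
B_0\subset U_{\Delta'}\times(\A^1)^\an,\qquad B_\infty\subset U_{\Delta'}\times(\P^1-\{0\})^\an
\]
be defined by those conditions in which $z_n$ has a positive, respectively negative, exponent. Then $B_0\cap B_\infty=U_\Delta$. Moreover, $B_0$ and $B_\infty$ cover $U_{\Delta'}\times(\P^1)^\an$: if a point violated one condition of each kind, eliminating $z_n$ would show that it violates a condition valid on $\Delta'$.

Multiplying $z_n$, respectively $z_n^{-1}$, by the coordinate of $\B^1$ contracts $B_0$ and $B_\infty$ to $U_{\Delta'}$. The same homotopies contract the two ambient spaces. The claim follows by comparing the Mayer--Vietoris squares of these two covers of $U_{\Delta'}\times(\P^1)^\an$.
\end{proof}

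\begin{prop}
\label{xi.2}
For a base $T$ and $Y\in\lSm/T$, the inclusion $(Y-\partial_TY)^\rig\subset Y^\rig$ induces an isomorphism in $\RigSH(T^\rig)$.
\end{prop}
\begin{proof}
We may assume that $T$ is connected. The functor $M(Y):=M_{T^\rig}(Y^\rig)$ satisfies strict Nisnevich excision, since a strict Nisnevich square goes to the restriction to $Y^\rig$ of the generic fiber of a formal Nisnevich square.

If $\partial_TY\cap Y_k$ is empty, then the two rigid spaces are equal. Otherwise, let $Y_0$ be the closed subset of $\partial_TY\cap Y_k$ where the rank is maximal. By induction on this rank, it is enough to show $M(Y,Y_0)\simeq0$. A neat chart shows that Lemma \ref{gen.3} applies to $Y_0$. So we need to show $M(W(P,\theta),W_0)\simeq0$ when $P$ is sharp and $\theta$ is a nontrivial element of a proper face of $P$.

Choose a basis $\theta_0,z_1,\dots,z_n$ of $P^\gp$ with $\theta=\theta_0^b$ and $b\geq1$. Write $|t|=|\pi|^c$, and set
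\[
\Delta:=\{\nu\in\mathrm{Hom}(P,\R_{\geq0}):\nu(\theta)=c\}\subset\R^n,
\]
using the coordinates $\nu(z_s)$. This is an $n$-dimensional rational polyhedron containing no line. It is unbounded because $\theta$ lies in a proper face. Let $X\subset\wh{W}_\eta\times\G_m^\an$ be the smooth $T^\rig$-space defined by $u\theta_0^b=t$. On $X$, we have $|\theta_0|=|\pi|^{c/b}$. Hence for every face $F$ of $P$,
\[
W(P_F,\theta)^\rig=X\times_KU_{\Delta_F},\qquad\Delta_F:=\{\nu\in\Delta:\nu|_F=0\}.
\]
The complement of $W_0$ is the union of the $W(P_F,\theta)$ with $F$ nontrivial. By descent, its motive is the colimit of $M_{T^\rig}(X\times U_{\Delta'})$ over the poset of nonempty proper faces $\Delta'$ of $\Delta$. By Lemma \ref{xi.1}, each term maps isomorphically to $M_{T^\rig}(X\times U_\Delta)$. By the nerve lemma, the poset has the homotopy type of the boundary of $\Delta$. This boundary is homeomorphic to $\R^{n-1}$, since $\Delta$ is unbounded and contains no line. So the poset is contractible, which finishes the proof.
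\end{proof}

\begin{thm}
\label{xi.3}
For every base $T$, there is a colimit preserving symmetric monoidal functor
\[
\xi_T\colon\SH(T_k)\to\RigSH(T^\rig)
\]
sending $M_{T_k}(Y_k)$ to $M_{T^\rig}(Y^\rig)$ for $Y\in\lSm/T$. It is natural in $T$, and it commutes with $f_\sharp$ for log smooth morphisms $f$ of bases. Moreover, $\xi_T\epsilon^*$ is the functor of \textup{(R3)} for the completion of $\ul{T}$.
\end{thm}
\begin{proof}
The functor $Y\mapsto M_{T^\rig}(Y^\rig)$ is symmetric monoidal and satisfies strict Nisnevich excision. A dividing cover $Y'\to Y$ is proper and is an isomorphism over $Y-\partial Y$, so $Y'^\rig=Y^\rig$. The affine line goes to $\B^1$, and $\G_m$ goes to the unit circle, whose reduced motive is invertible. Together with Proposition \ref{xi.2}, we obtain a colimit preserving symmetric monoidal functor
\[
\rho_T\colon\SH(T)\to\RigSH(T^\rig).
\]
It is natural in $T$ because $(-)^\rig$ preserves fiber products. Its commutation with $f_\sharp$ can be checked on the generators $M_T(Y)$, where it is clear. We have $\rho_Tj_\sharp\simeq0$, since $Y^\rig$ is empty for $Y$ over $K$. By (L2), $\rho_T$ factors uniquely as $\xi_Ti^*$, and $\xi_T$ inherits these properties. For the last claim, note that after composition with the localization $\SH(\ul{T})\to\SH(\ul{T_k})$, both functors are induced by $V\mapsto\wh{V}_\eta$.
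\end{proof}

Let $\chi_T$ be the right adjoint of $\xi_T$. We omit the subscript for $T=S$, and we use the subscript $L$ for $T=\Spec(\cO_L^\dagger)$. In the latter case, $\SH(T_k)\simeq\SH(k_L^\dagger)$ by (L2), and $\xi_L$ is the functor $\xi$ of the field $L$. The generators in Proposition \ref{gen.5}(1) go to motives of quasi-compact spaces. Hence $\xi$ preserves compact objects, and $\chi$ preserves colimits.

\section{Log motivic nearby cycles through rigid analytic motives}

In this section, we fix $\cF\in\SH(K)$. We use the same letter for its pullback to a $K$-scheme, and we write $\cF(-)$ for its sequence of spectra of sections in all weights.

The following is a Nisnevich version of \cite[Theorem 3.8.1]{AGV} over $\cO_K$. The proof does not use resolution of singularities or alterations.

\begin{prop}
\label{near.1}
Let $X$ be an affine flat $\cO_K$-scheme of finite type with smooth generic fiber. Let $\cE_X\in\SH(X)$ be the object with sections $V\mapsto(\An^*\cF)(\wh{V}_\eta)$ on $\Sm/X$. Then the morphism $j_*\cF\to\cE_X$ given by
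\[
\cF(V_K)\to(\An^*\cF)(V_K^\an)\to(\An^*\cF)(\wh{V}_\eta)
\]
becomes an isomorphism after applying $i^*$.
\end{prop}
\begin{proof}
Let $\cB$ be the category of affine flat formal $\cO_K$-schemes, topologically of finite type, with smooth generic fiber. For $\cX\in\cB$, let $\FSm/\cX$ be the category of smooth affine formal $\cX$-schemes.

On these categories we consider $\G_m$-prespectra, that is, sequences $E_n$ of presheaves of spectra with morphisms $E_n\to\Omega_{\G_m}E_{n+1}$. Such an object is \emph{motivic} if the $E_n$ are $\A^1$-invariant Nisnevich sheaves and these morphisms are isomorphisms. Motivic objects extend to non-affine formal schemes by Zariski descent. Those on $\FSm/\cX$ form $\FSH(\cX)$. By Raynaud's theorem and the definition of the rigid Nisnevich topology, $\RigSH(K)$ consists of the motivic objects on $\cB$ that invert admissible blow-ups \cite[\S\S 1.4, 2.1]{AGV}.

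Let $\mathrm{L}$ be the localization functor onto motivic objects. It is obtained by iterating Nisnevich sheafification, the singular construction, and $E\mapsto\Omega_{\G_m}E_{\bullet+1}$, and taking filtered colimits. Each of these operations commutes with restriction from $\cB$ to $\FSm/\cX$. Hence so does $\mathrm{L}$.

\emph{Step 1.} Define a prespectrum on $\cB$ by
\[
\cF^\flat(\Spf B):=\cF(\Spec B[1/\pi]).
\]
The ring $B[1/\pi]$ is geometrically regular over $K$. By Popescu's theorem \cite{Pop} and the continuity of $\SH$, we have $\cF^\flat(\Spf B)\simeq\colim\cF(V)$, where the colimit runs over the morphisms $\Spec B[1/\pi]\to V$ to smooth affine $K$-schemes. The presheaf $\Spf B\mapsto V(B[1/\pi])$ is represented by $V^\an$, and the unit circle has the same motive as $\G_m^\an$ by Lemma \ref{xi.1}. Therefore $\An^*\cF$ is the reflection of $\cF^\flat$ into $\RigSH(K)$.

\emph{Step 2.} Let $X=\Spec A$, where $A$ is a flat $\cO_K$-algebra of finite type over some $B$ with $\Spf B\in\cB$, and assume $\wh{X}\in\cB$. This includes the schemes in the statement. The ring $A$ is quasi-excellent \cite{KS}. If $\Spf B'\in\FSm/\wh{X}$, then $B'$ is the completion of a smooth $A$-algebra, so $A\to B'$ is regular. By Popescu's theorem again,
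\[
\cF^\flat(\Spf B')\simeq\colim_{\Spf B'\to\wh{V}}\cF(V_K),
\]
where $V$ runs over smooth affine $X$-schemes. Thus the restriction of $\cF^\flat$ to $\FSm/\wh{X}$ is the left Kan extension of $j_*\cF\in\SH(X)$ along completion. Under (R3), the functor $\SH(X)\to\FSH(\wh{X})$ induced by completion is $i^*$. Since $\mathrm{L}$ commutes with restriction, the restriction of $\mathrm{L}\cF^\flat$ is $i^*j_*\cF$.

In other words, let $\cE'_X\in\SH(X)$ have sections $V\mapsto\mathrm{L}\cF^\flat(\wh{V})$. Then the natural morphism $j_*\cF\to\cE'_X$ is the unit $j_*\cF\to i_*i^*j_*\cF$.

\emph{Step 3.} It remains to show that $\mathrm{L}\cF^\flat$ inverts admissible blow-ups, since then $\mathrm{L}\cF^\flat\simeq\An^*\cF$ by Step 1 and $\cE'_X\simeq\cE_X$. By Zariski descent, we only need to consider the completion of the blow-up $b\colon X'\to X=\Spec B$ along an open ideal, with $\Spf B\in\cB$. Step 2 applies to $X$ and to the affine open subsets of $X'$. The morphism $\cE'_X\to b_*\cE'_{X'}$ is compatible with the morphisms from $j_*\cF\simeq b_*j_*\cF$. By Step 2 and proper base change, both of the latter become isomorphisms after applying $i^*$. As $\cE'_X$ and $b_*\cE'_{X'}$ are supported on the special fiber, $\cE'_X\to b_*\cE'_{X'}$ is an isomorphism. Taking global sections gives the claim.
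\end{proof}

The inclusions $Y^\rig\subset(Y-\partial Y)^\an$ induce a symmetric monoidal transformation $\xi i^*\to\An^*j^*$, since they induce an isomorphism for $Y=\G_m\times S$. Evaluating it at $j_*\cF$ and using adjunction, we obtain
\[
\beta\colon j_*\cF\to i_*\chi\An^*\cF.
\]

\begin{thm}
\label{near.2}
The morphism $i^*\beta\colon\Psi^{\log}\cF\to\chi\An^*\cF$ is an isomorphism.
\end{thm}
\begin{proof}
By Proposition \ref{gen.5}(4), we may apply $\epsilon_*q_n^*$. This functor commutes with $i^*$ by (L3). On $\SH(S)$, it is the restriction to strict smooth log schemes over $Q_n$. Hence $\epsilon_*q_n^*\beta$ is the morphism of Proposition \ref{near.1} for $X=\ul{Q_n}$, whose generic fiber is $\G_m$.
\end{proof}

\section{Motives over the standard log point embed into rigid analytic motives}

We first reduce full faithfulness to a statement about the unit.

\begin{prop}
\label{ff.1}
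For $\cG\in\SH(k^\dagger)$ and $\cE\in\RigSH(K)$, the morphism
\[
\cG\otimes\chi\cE\to\chi(\xi\cG\otimes\cE)
\]
is an isomorphism.
\end{prop}
\begin{proof}
Both sides commute with colimits and twists in $\cG$. By Proposition \ref{gen.5}, we may assume $\cG=M_{k^\dagger}(Y_k)$ with $Y$ strict smooth over $Q_l$, and we may apply $\epsilon_*q_n^*$ with $l\mid n$. We write $Q:=Q_n$ and $q:=q_n$. Since $\xi$ commutes with $q_\sharp$, we have $q^*\chi\simeq\chi_Qq^*$. By Proposition \ref{gen.5}(3), we have $q^*\cG\simeq\epsilon^*\cG'$ for some $\cG'\in\SH(\ul{Q_k})$. With $\cE':=q^*\cE$, the morphism in question is the second one in
\[
\cG'\otimes\epsilon_*\chi_Q\cE'\to\epsilon_*(\epsilon^*\cG'\otimes\chi_Q\cE')\to\epsilon_*\chi_Q(\xi_Q\epsilon^*\cG'\otimes\cE').
\]
The first is an isomorphism by (L3). The composite is the projection morphism of the adjunction $(\xi_Q\epsilon^*,\epsilon_*\chi_Q)$, which is an isomorphism by Theorem \ref{xi.3} and (R3).
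\end{proof}

Let $R$ be a DVR with uniformizer $t$ and closed point $i$. Base change of the purity isomorphism for $\{0\}\subset\A^1$ along $t\colon\Spec R\to\A^1$ gives a morphism $\unit(-1)[-2]\to i^!\unit$. For $E\in\SH(R)$, it induces the purity morphism
\[
\mathfrak{p}_E\colon i^*E(-1)[-2]\to i^*E\otimes i^!\unit\to i^!E.
\]
In equal characteristic, $\mathfrak{p}_\unit$ is an isomorphism by \cite[Theorem C.1]{DFJK}. In mixed characteristic, the following are known.
\begin{enumerate}
\item[(a)] $\mathfrak{p}_{\MZ}$ is an isomorphism for Spitzweck's motivic cohomology spectrum $\MZ$, see \cite{Spi} and \cite{FS}.
\item[(b)] $\MZ\simeq\mathrm{MGL}/(t_1,t_2,\dots)$, by Bachmann and Hopkins \cite[\S 1.2]{BH}. In particular, $\MZ$ is cellular.
\item[(c)] $\mathfrak{p}_{\unit[\eta^{-1}]}$ is an isomorphism, by R\"ondigs \cite{Ron}.
\item[(d)] The homotopy sheaves of $\unit\in\SH(R)$ vanish in degrees below $-1$, in all weights, by Druzhinin \cite{Dru}.
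\end{enumerate}
We combine them by a Hurewicz argument of the kind used in \cite{Bac}.

\begin{lem}
\label{ff.2}
The morphism $\mathfrak{p}_\unit$ is an isomorphism for every DVR $R$.
\end{lem}
\begin{proof}
Assume that $R$ has mixed characteristic, and let $\cQ$ be the cofiber of $\mathfrak{p}_\unit$. Since $i^!$ preserves colimits, $i^*E\otimes i^!\unit\to i^!E$ is an isomorphism for cellular $E$. Hence (a), (b), and (c) give $\cQ\otimes\MZ\simeq0$ and $\cQ[\eta^{-1}]\simeq0$.

The stalk of $i^!\unit$ at a generic point of a smooth scheme over the residue field is the fiber of $\unit(R')\to\unit(\mathrm{Frac}\,R')$, where $R'$ is a henselian DVR essentially smooth over $R$. These stalks are uniformly bounded below by (d) and Morel's connectivity theorem. Homotopy sheaves over a field are detected at generic points \cite{Mor}, so $\cQ$ is bounded below in the homotopy $t$-structure.

Suppose $\cQ/\eta\not\simeq0$, and let $\ul{\pi}_n$ be its lowest nonzero homotopy module. The morphism $\unit/\eta\to\MZ$ of connective objects is an isomorphism on $\ul{\pi}_0$. So $\ul{\pi}_n/\eta$ is the $n$th homotopy module of $(\cQ/\eta)\otimes\MZ\simeq0$. But $\eta^2$ acts as zero on the homotopy modules of $\cQ/\eta$, and hence $\ul{\pi}_n=0$. This contradiction shows $\cQ/\eta\simeq0$, so $\cQ\simeq\cQ[\eta^{-1}]\simeq0$.
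\end{proof}

\begin{prop}
\label{ff.3}
The morphism $\unit\to\Psi^{\log}\unit$ is an isomorphism.
\end{prop}
\begin{proof}
Let $\cG$ be its cofiber, and set $\cG_n:=\epsilon_*q_n^*\cG$. By (L2), this is an object of $\SH(\Spec k[u^{\pm1}])$. We need to show $\cG_n\simeq0$.

By (L1) and (L3), $\cG_n$ is the restriction of the cofiber of $\epsilon_*\unit\to j_*\unit$ on $\ul{Q_n}$. The morphism $\epsilon\colon Q_n\to\ul{Q_n}$ is the base change of $\epsilon_0\colon\A_\N\to\A^1$ along $t$. For the inclusion $j_0\colon\G_m\to\A^1$, invariance under passing to the vertical locus gives $\epsilon_{0*}\unit\simeq j_{0*}\unit$. Thus $\epsilon_*\unit\to j_*\unit$ is the base change morphism $t^*j_{0*}\unit\to j_*\unit$. By localization, $\cG_n$ is a shift of the cofiber of the purity morphism for the divisor $t=0$. The local ring of $\ul{Q_n}$ at the generic point of this divisor is a DVR with uniformizer $t$. So $\cG_n$ vanishes at the generic point by Lemma \ref{ff.2}.

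Let $\G_m$ act on $Q_n$ over $S$ by $\lambda\cdot(u,t)=(\lambda^{-n}u,\lambda t)$. The action and the projection $\G_m\times Q_n\to Q_n$ are strict smooth and agree after composition with $q_n$. By (L1), the two pullbacks of $\cG_n$ are isomorphic. For any point $x$ of $\Spec k[u^{\pm1}]$, the action sends the generic point of $\G_m\times x$ to the generic point. Hence $x^*\cG_n$ vanishes over $k(x)(\lambda)$. Pullback along a purely transcendental field extension is conservative, because homotopy sheaves are $\A^1$-invariant and unramified. So $x^*\cG_n\simeq0$ for all $x$, and $\cG_n\simeq0$ by localization and continuity.
\end{proof}

\begin{thm}
\label{ff.4}
The functor $\xi\colon\SH(k^\dagger)\to\RigSH(K)$ is fully faithful.
\end{thm}
\begin{proof}
By Proposition \ref{ff.1}, the unit $\cG\to\chi\xi\cG$ is the tensor product of $\cG$ with $\unit\to\chi\unit$. The latter is the composite of the isomorphisms $\unit\to\Psi^{\log}\unit\to\chi\unit$ of Proposition \ref{ff.3} and Theorem \ref{near.2}.
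\end{proof}

\section{Rigid analytic motives are log motives with an action of wild inertia}

In this section, $p$ is inverted unless we say otherwise. For a finite extension $L/K$, let
\[
e\colon\Spa L\to\Spa K,\qquad f\colon k_L^\dagger\to k^\dagger
\]
be the induced morphisms. We have $e^*\xi\simeq\xi_Lf^*$, and hence $\chi e_*\simeq f_*\chi_L$.

The first lemma follows Riou's argument in \cite[Appendix B]{LYZ}.

\begin{lem}
\label{wild.1}
Let $F'/F$ be a finite extension of fields containing $K$ whose degree is a power of $p$, and let $g\colon\Spec F'\to\Spec F$ be the induced morphism. Then $\unit\to g_*\unit$ has a retraction in $\SH(F)[1/p]$.
\end{lem}
\begin{proof}
We may assume $p>1$. By \cite[Theorem 2.1.1]{EK}, we may pass to perfections. The composite $\unit\to g_*\unit\simeq g_\sharp\unit\to\unit$ is an element of $\mathrm{GW}(F)$ by Morel's theorem. Pulling back to an algebraic closure shows that its rank is $[F':F]$. Since $F$ contains $\mathbb{F}_p$ or $\Q_p$, the element $-1$ is a sum of squares in $F$, so every element of rank $0$ is nilpotent. Hence the composite is invertible after inverting $p$.
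\end{proof}

\begin{lem}
\label{wild.2}
If $L/K$ is a finite purely wild extension, then $f^*\colon\SH(k^\dagger)[1/p]\to\SH(k_L^\dagger)[1/p]$ is an equivalence.
\end{lem}
\begin{proof}
We may assume $p>1$. Let $n$ be the ramification index. In the log structure of $k_L^\dagger$, we have $\pi=c\varpi^n$, where $\varpi$ is a uniformizer and $c\in k_L^*$. Let $Q$ be the subscheme $t=0$ of $Q_n$. Saturation adjoins the unit $z=\varpi/t$ to $Q\times_{k^\dagger}k_L^\dagger$. This log scheme is therefore strict over $Q$, with underlying morphism
\[
\Spec k_L[z^{\pm1}]\to\Spec k[u^{\pm1}],\qquad u=cz^n.
\]
This is a finite universal homeomorphism. By \cite[Theorem 2.1.1]{EK} and (L1)--(L3), the morphism $\unit\to f_*\unit$ becomes an isomorphism after applying $q_n^*$. So it is an isomorphism by Proposition \ref{gen.5}(2). By the projection formula, $f^*$ is fully faithful.

In the same way, $k_L^\dagger\times_{k^\dagger}k_L^\dagger$ is strict over both factors, and its ring of functions is
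\[
(k_L\otimes_kk_L)[z]/((1\otimes c)z^n-c\otimes1).
\]
This ring is local artinian, so the diagonal is a strict nil-immersion. By (L2) and (L3), $f^*f_*\simeq\pr_{2*}\pr_1^*\simeq\id$. Thus $f_*$ is conservative, and $f^*$ is an equivalence.
\end{proof}

We use the following case of Temkin's theorem \cite[Theorem 1.2.9]{Tem}. Let $X$ be an integral flat $\cO_K$-scheme of finite type. Then there are a finite extension $L/K$ and a projective alteration $b\colon X'\to X$ whose degree is a power of $p$, such that $X'$ is a regular $\cO_L$-scheme, its reduced special fiber is a strict normal crossing divisor, and the associated log scheme is log smooth over $\cO_L^\dagger$. The d\'evissage below is modeled on the one of Ayoub for rational coefficients \cite[Th\'eor\`eme 2.5.35]{Ayo}.

\begin{prop}
\label{wild.3}
$\RigSH(K)[1/p]$ is generated under colimits by the objects $e_*\xi_L\cG$, where $L/K$ is finite separable and $\cG\in\SH(k_L^\dagger)[1/p]$.
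\end{prop}
\begin{proof}
Let $\cC$ be the subcategory they generate. We first note that $\cC$ contains $e_*\xi_L\cG$ for every finite $L/K$. Let $L_s$ be the maximal separable subextension, and let $g\colon\Spa L\to\Spa L_s$ be the induced morphism. By Lemma \ref{wild.2}, $\xi_L\cG\simeq g^*\xi_{L_s}\cG'$ for some $\cG'$. By \cite[Theorem 2.1.1]{EK} and (R2), we have $g_*\unit\simeq\unit$, and so $g_*\xi_L\cG\simeq\xi_{L_s}\cG'$.

For a separated $\cO_K$-scheme $X$ of finite type, let $a\colon\wh{X}_\eta\to\Spa K$ be the structure morphism, and define
\[
\Phi_X\colon\SH(X_K)[1/p]\to\RigSH(K)[1/p],\qquad\cF\mapsto a_!((\An^*\cF)|_{\wh{X}_\eta}).
\]
For a proper morphism $b\colon X'\to X$, the preimage of $\wh{X}_\eta$ is $\wh{X'}_\eta$, so $\Phi_Xb_*\simeq\Phi_{X'}$ by (R2). Every smooth affinoid is of the form $\wh{X}_\eta$ by Elkik's theorem \cite[Th\'eor\`eme 7]{Elk}. If its differentials are free of rank $d$, then its motive is $\Phi_X(\unit)(d)[2d]$. By (R1) and Mayer--Vietoris, it is enough to show $\Phi_X(\unit)\in\cC$ for all $X$.

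We argue by induction on $\dim X_K$, the case $X_K=\emptyset$ being trivial. Let $h\colon U\to X_K$ be a dense open immersion, and let $Z\subset X$ be the closure of its complement. The cofiber sequence
\[
\Phi_X(h_\sharp\unit)\to\Phi_X(\unit)\to\Phi_Z(\unit)
\]
shows that $\Phi_X(\unit)\in\cC$ if and only if $\Phi_X(h_\sharp\unit)\in\cC$. Taking for $U$ a disjoint union of irreducible open subsets, we reduce to the case where $X$ is integral and flat.

Choose $L$ and $b\colon X'\to X$ by Temkin's theorem. By Lemma \ref{wild.1} and continuity, $\unit$ is a retract of $h^*b_*\unit$ for sufficiently small $U$. Then $\Phi_X(h_\sharp\unit)$ is a retract of $\Phi_{X'}(h'_\sharp\unit)$, where $h'$ is the base change of $h$. Applying the above criterion to $X'$, we are left with $\Phi_{X'}(\unit)$. By Mayer--Vietoris, we may assume that the sheaf of log differentials of $X'$ over $\cO_L^\dagger$ is free of rank $d$. Then (R2) gives
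\[
\Phi_{X'}(\unit)\simeq e_*M_L(X'^\rig)(-d)[-2d],
\]
and $M_L(X'^\rig)$ is in the image of $\xi_L$.
\end{proof}

We identify finite continuous $G$-sets with finite \'etale $K$-schemes. For such an $X$, let $T_X$ be the normalization of $S$ in $X$ with its standard log structure. This is a base. If $X\to X'$ is tamely ramified, then $T_X\to T_{X'}$ is log \'etale. In particular, $X\mapsto T_{X,k}$ sends finite $G/\Pi$-sets to finite Kummer \'etale covers of $k^\dagger$, and it preserves their products.

By Kuhlmann, Pank, and Roquette \cite{KPR}, the wild inertia group of a henselian valued field has a closed complement in the absolute Galois group. We fix such a complement $H$ of $\Pi$.

\begin{df}
\label{wild.4}
Let $N$ be an open subgroup of $\Pi$ that is normal in $G$. The group $G/\Pi\simeq H$ acts on $\Pi/N$ by conjugation, so $\Pi_N^\dagger:=T_{\Pi/N,k}$ is a finite Kummer \'etale group scheme over $k^\dagger$. Using its bar construction, we set
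\[
\Rep(\Pi_N^\dagger):=\Tot\SH((\Pi_N^\dagger)^\bullet)[1/p],\qquad
\Rep(\Pi^\dagger):=\colim_N\Rep(\Pi_N^\dagger),
\]
where the colimit is taken in $\PrL$. The term $N=\Pi$ gives the \emph{trivial action functor} $\SH(k^\dagger)[1/p]\to\Rep(\Pi^\dagger)$. Its right adjoint is the \emph{functor of invariants}.
\end{df}

\begin{thm}
\label{wild.5}
There is a symmetric monoidal equivalence $\Xi\colon\Rep(\Pi^\dagger)\to\RigSH(K)[1/p]$ whose composite with the trivial action functor is $\xi$.
\end{thm}
\begin{proof}
For a finite $G$-set $X$, we set
\[
\cD(X):=\SH(T_{X,k})[1/p],\qquad\cR(X):=\RigSH(X^\an)[1/p].
\]
Theorems \ref{xi.3} and \ref{ff.4} give fully faithful functors $\xi_X\colon\cD(X)\to\cR(X)$, natural in $X$. On each orbit, $X\to\Pi\backslash X$ corresponds to a field over its maximal tame subextension, which is purely wild. By Lemma \ref{wild.2}, $\cD(\Pi\backslash X)\to\cD(X)$ is an equivalence.

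We set $X_N:=G/NH$. It corresponds to a purely wild extension $L_N/K$ of degree $[\Pi:N]$, and we write $e$ for its structure morphism. As a set, $X_N$ is $\Pi/N$, with $\Pi$ acting by translation and $H$ by conjugation. Hence the quotient $\Pi\backslash X_N^{\bullet+1}$ of the \v{C}ech nerve is the bar construction of the $G/\Pi$-group $\Pi/N$. It follows that
\[
\Rep(\Pi_N^\dagger)\simeq\Tot\cD(X_N^{\bullet+1}).
\]
By Lemma \ref{wild.1} and (R2), every $\cE\in\RigSH(K)[1/p]$ is a retract of $\cE\otimes e_*\unit\simeq e_*e^*\cE$, so $e^*$ is conservative. It preserves colimits, and its left adjoint $e_\sharp\simeq e_*$ satisfies base change. By \cite[Corollary 4.7.5.3]{HA}, we obtain
\[
\RigSH(K)[1/p]\simeq\Tot\cR(X_N^{\bullet+1}).
\]
Totalizing $\xi$ therefore gives fully faithful symmetric monoidal functors
\[
\Xi_N\colon\Rep(\Pi_N^\dagger)\to\RigSH(K)[1/p].
\]
They are compatible as $N$ varies, and $\Xi_\Pi=\xi$. The essential image $\cC_N$ of $\Xi_N$ consists of those $\cE$ for which $e^*\cE$ is in the image of $\xi_{L_N}$.

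We claim that $g_\sharp\xi_X\cG\in\cC_N$ whenever $N$ acts trivially on $X$, where $g\colon X^\an\to\Spa K$ is the structure morphism and $\cG\in\cD(X)$. The wild inertia group of $L_N$ is $\Pi\cap NH=N$. So $\pr_2\colon X\times X_N\to X_N$ is tamely ramified, and $\xi$ commutes with $\pr_{2\sharp}$. Base change gives
\[
e^*g_\sharp\xi_X\cG\simeq\pr_{2\sharp}\xi_{X\times X_N}\pr_1^*\cG\simeq\xi_{L_N}\pr_{2\sharp}\pr_1^*\cG,
\]
which proves the claim.

The claim applies to $X=X_N$, and every $\cE\in\cC_N$ is a retract of $e_\sharp e^*\cE$. Hence $\cC_N$ is generated by the objects $e_\sharp\xi_{L_N}\cG$ with $\cG$ compact. These are compact in $\RigSH(K)[1/p]$. It follows that the filtered colimit $\Xi$ of the $\Xi_N$ is fully faithful, with essential image generated by the $\cC_N$. For every finite $G$-set, some $N$ acts trivially on it. So the claim and Proposition \ref{wild.3} show that $\Xi$ is essentially surjective.
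\end{proof}

\begin{thm}
\label{wild.6}
Let $\cF\in\SH(K)[1/p]$ be compact. There is a finite separable purely wild extension $L/K$ such that $\An^*\cF_L\simeq\xi_L\Psi_L^{\log}\cF_L$. The object $\Psi^{\log}\cF$ is a direct summand of $f_*\Psi_L^{\log}\cF_L$, and both are compact.
\end{thm}
\begin{proof}
The object $\cF$ is dualizable by \cite[Theorem 3.2.1]{EK}, so $\cE:=\An^*\cF$ is dualizable and hence compact. By the proof of Theorem \ref{wild.5}, it lies in some $\cC_N$. With $L:=L_N$, we have $e^*\cE\simeq\xi_L\cG$ for some $\cG$. By Theorems \ref{ff.4} and \ref{near.2}, $\cG$ is compact and isomorphic to $\Psi_L^{\log}\cF_L$. Since $\cE$ is a retract of $e_*e^*\cE$, the object $\Psi^{\log}\cF\simeq\chi\cE$ is a retract of $\chi e_*\xi_L\cG\simeq f_*\cG$. The latter is compact because $f_*$ is an equivalence by Lemma \ref{wild.2}.
\end{proof}

For an algebraic extension $L/K$, let $\xi_L\colon\SH(k_L^\dagger)\to\RigSH(\wh{L})$ be the colimit of the functors $\xi_{L'}$ over the finite subextensions, using (R4). Here $p$ is not inverted. The wild inertia group $\Pi_L$ of $L$ is the intersection of the groups $\Pi_{L'}$.

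\begin{thm}
\label{wild.7}
The functor $\xi_L$ is fully faithful. It becomes an equivalence after inverting $p$ if and only if $\Pi_L$ is trivial. In particular, $\xi$ is an equivalence if and only if $p=1$. For the fixed field $K^w$ of $H$, the functor $\SH(k^\dagger)[1/p]\to\RigSH(\wh{K^w})[1/p]$ is an equivalence.
\end{thm}
\begin{proof}
The $\xi_{L'}$ are fully faithful, and they and the transition functors preserve compact objects. Hence $\xi_L$ is fully faithful. We now invert $p$.

Assume that $\Pi_L$ is trivial. By (R4) and Proposition \ref{wild.3}, the target is generated by the pullbacks of the objects $g_\sharp\xi_X\cG$, where $X$ is finite \'etale over a finite subextension $L'$. By compactness, $\Pi_{L''}$ acts trivially on $X$ for a larger finite subextension $L''$. Then $X_{L''}$ is tamely ramified over $L''$, and the pullback of $g_\sharp\xi_X\cG$ to $L''$ lies in the image of $\xi_{L''}$. So $\xi_L$ is essentially surjective.

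Assume that $\Pi_L$ is nontrivial. Applying the construction of $X_N$ to $L$ with $N\neq\Pi_L$, we obtain a finite \'etale $L$-scheme of degree $d>1$ on which $\Pi_L$ acts transitively. It descends to a finite \'etale scheme $X$ over a finite subextension $L'$, with structure morphism $e$. For every finite subextension $L''\supset L'$, the scheme $X_{L''}$ is the spectrum of a purely wild extension of $L''$. Set $\cE:=\cofib(\unit\to e_*\unit)$. By Theorem \ref{ff.4} and Lemma \ref{wild.2},
\[
\chi_{L''}(\cE_{L''})\simeq\cofib(\unit\to f_*\unit)\simeq0,
\]
where $f$ is the morphism of log points for $X_{L''}$ over $L''$. By (R4), the pullback of $\cE$ to $\wh{L}$ is right orthogonal to the image of $\xi_L$. It is nonzero, since it becomes $\unit^{\oplus(d-1)}$ over a finite extension. So $\xi_L$ is not essentially surjective.

If $p=1$, then $\Pi$ is trivial. If $p>1$, then the separable Eisenstein polynomial $x^p+\pi x+\pi$ shows that $\Pi$ is nontrivial. Finally, $\Pi_{K^w}=\Pi\cap H$ is trivial, and all finite subextensions of $K^w/K$ are purely wild. The last claim thus follows from Lemma \ref{wild.2}.
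\end{proof}

\begin{rmk}
\label{wild.8}
(1) Let $\Lambda$ be a commutative ring. Passing to $\Lambda$-modules commutes with limits and colimits in $\PrL$, and $\chi$ preserves colimits. Hence Theorems \ref{intro.1} and \ref{intro.2} also hold for $\mathrm{DA}(-,\Lambda)$ and $\mathrm{RigDA}(-,\Lambda)$.

(2) Suppose that $p>1$ and that $L$ is an algebraic closure of $K$. Theorem \ref{wild.7} shows that $\xi_L$ is fully faithful integrally and essentially surjective after inverting $p$. We have neither proved nor disproved that it is essentially surjective integrally. The obstacle is the degree of the alteration in Proposition \ref{wild.3}. To remove it by this method, one would need birational log smooth models after a finite extension of $K$.
\end{rmk}

\end{document}
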